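\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Ch}{\mathsf{C}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
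\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title[Acyclicity of automorphism groups]{Acyclicity of the automorphism groups of structures with stationary independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphism group of a countable structure with a stationary independence relation is acyclic and boundedly acyclic as an abstract group. For relations compatible with a closure operation, the same holds under a higher stationarity condition, which cannot be omitted. The results apply to the random graph, the Urysohn space, Hrushovski constructions and the field of complex numbers over the algebraic numbers. In particular, $\Aut(\CC)$ has the same homology as the absolute Galois group of the rationals.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the homology and the bounded cohomology of the automorphism groups of many highly homogeneous structures. All groups are regarded as discrete. The examples include the automorphism group of the random graph, the isometry group of the Urysohn space and the group $\Aut(\CC/\Qbar)$. We show that each of these has the homology of a point. The proofs use the calculus of independence which was developed to study the normal subgroups of such groups. Almost no model theory is needed to follow them.

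\subsection{Background}

A group $G$ is \emph{acyclic} if $H_n(G;\Z)=0$ for all $n\geq1$, and \emph{boundedly acyclic} if $H^n_b(G;\R)=0$ for all $n\geq 1$. Following work of Mather \cite{Ma} and Wagoner \cite{W}, de la Harpe and McDuff \cite{HM} proved that several large automorphism groups are acyclic, among them the symmetric group of an infinite set and the unitary and general linear groups of an infinite dimensional Hilbert space. The study of bounded acyclicity for such groups goes back to Matsumoto and Morita \cite{MM}. General criteria are given in \cite{Be,FLM,MN} and, for groups without a compact support condition, by Fournier-Facio, Monod and Nariman \cite{FMN}.

Infinite sets and vector spaces are also the first examples in a different line of work. Lascar \cite{L92,L97} extended the classical theorems on their normal subgroups to algebraically closed fields, and proved that $\Aut(\CC/\Qbar)$ is simple. Macpherson and Tent \cite{MT} treated free amalgamation classes. Tent and Ziegler \cite{TZ} isolated the notion of a stationary independence relation and applied it to the Urysohn space. Evans, Ghadernezhad and Tent \cite{EGT} made this notion compatible with a closure operation, whose closed sets may be infinite, and deduced the simplicity of the automorphism groups of certain Hrushovski constructions.

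For homology, these theorems give information in degree one. The problem we address is whether the acyclicity theorem of de la Harpe and McDuff extends to this family of groups. For the random graph, the Urysohn space, the complex field and the Hrushovski constructions we know of no earlier computation, even of $H_2$. The usual proofs of acyclicity reduce to subgroups of small support, and then use infinitely many copies of these with disjoint supports. This approach is not available here: no two non-identity automorphisms of a field, or of the random graph, have disjoint supports.

\subsection{Main results}

We work in the framework of \cite{EGT}, recalled in Section 2. Its central axiom, Stationarity, allows partial automorphisms of two independent closed sets to be combined. We call the relation \emph{completely stationary} if the corresponding statement holds for any finite number of independent sets (Definition \ref{complete}). This is automatic in the original setting of \cite{TZ}. Our general result is Theorem \ref{main}, together with Corollary \ref{TZcor}:

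\begin{maintheorem}
Suppose $M$ has a completely stationary independence relation compatible with a closure operation $\cl$. Then $\Aut(M/\cl(\emptyset))$ is acyclic and boundedly acyclic. In particular, this holds for the automorphism group of every countable structure with a stationary independence relation in the sense of \cite{TZ}.
\end{maintheorem}

Under the hypotheses of \cite{EGT} alone, $H_2$ can be non-zero (Example \ref{PGL}). The applications are proved in Corollary \ref{TZcor} and Section 5:

\begin{maintheorem}
The following groups are acyclic and boundedly acyclic:
\begin{enumerate}
\item the group $\Aut(\CC/\Qbar)$;
\item the automorphism groups of the random graph, of all other Fra\"{\i}ss\'e limits of relational free amalgamation classes, and of the random partial order;
\item the isometry groups of the Urysohn space and the Urysohn sphere;
\item the groups $\Aut(M_0/\cl^d(\emptyset))$ and $\Aut(M_f)$ of the uncollapsed and the $\omega$-categorical Hrushovski constructions of \cite{EGT}.
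\end{enumerate}
Moreover, the restriction map $\Aut(\CC)\to\operatorname{Gal}(\Qbar/\mathbb{Q})$ is an isomorphism on integral homology.
\end{maintheorem}

So, for instance, every central extension of one of the groups in (1)--(4) splits.

The proof has two parts. In Section 3 we prove acyclicity for certain extensions of symmetric groups, which behave like infinitely iterated wreath products. In Section 4 we decompose $M$ into independent pieces, obtaining what we call a network. As in \cite{TZ,EGT}, a back-and-forth construction using Existence puts such decompositions in generic position with respect to given automorphisms, and Stationarity shows that there is only one generic position. The stabilisers are groups of the kind treated in Section 3.

Some ingredients have well-known antecedents. Deducing acyclicity from an action with acyclic stabilisers is standard, and is used in \cite{HM,MN,FMN}. Networks are a version of Shelah's independent systems \cite[Chapter XII]{Sh}. Complete stationarity corresponds to the $n$-uniqueness property of stability theory; see \cite{Hr}.

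\subsection{Notation}

If $G$ acts on $M$ and $A\subseteq M$, then $G_A$ is the pointwise stabiliser of $A$. The free group of rank $p$ is $F_p$.

For a set $V$, let $\Ch_n(V)$ be the free abelian group on $V^{n+1}$, with the usual boundary map. The homology of a group $G$ is that of the complex of coinvariants $\Ch(G)_G$, whose cycles we call \emph{cycles of $G$}. All our chain groups have a preferred basis, and $\|\cdot\|$ is the corresponding $\ell^1$-norm.

We say that $G$ has \emph{filling constant $\lambda$ in degree $n$} if every $n$-cycle $z$ of $G$ is $\partial c$ for some $c$ with $\|c\|\leq\lambda\|z\|$. We call $G$ \emph{uniformly acyclic} if it has a filling constant in each degree $n\geq1$. The same estimates then hold for real cycles, because a real cycle is a non-negative combination of integral cycles with the same signs. By \cite[Theorem 2.8]{MM}, an acyclic group satisfying these estimates is boundedly acyclic. Thus it is enough to prove uniform acyclicity.

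\section{Completely stationary independence relations}

Let $M$ be a structure of infinite cardinality $\kappa$, and let $\cl$ be a finitary, $\Aut(M)$-invariant closure operation on $M$. Put $G=\Aut(M/\cl(\emptyset))$. Let $\X$ be the set of closures of finite sets, and write $A\vee B=\cl(A\cup B)$. Given a ternary relation $\ind$ on $\X$ and any $Y\subseteq M$, we write $A\ind_BY$ if $A\ind_B\cl(Y_0)$ for all finite $Y_0\subseteq Y$.

\begin{definition}\label{sir}
We call $\ind$ a \emph{stationary independence relation compatible with $\cl$} if the following hold for $A,A',B,C,D\in\X$ and for all $Y\subseteq M$ with $|Y|<\kappa$.
\begin{enumerate}
\item (Compatibility) $A\ind_BC$ is equivalent to $A\vee B\ind_BB\vee C$, and implies $(A\vee B)\cap(B\vee C)=B$.
\item (Invariance and Symmetry) The relation is $G$-invariant, and $A\ind_BC$ implies $C\ind_BA$.
\item (Monotonicity and Transitivity) $A\ind_BC\vee D$ if and only if $A\ind_BC$ and $A\ind_{B\vee C}D$.
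\item (Existence) There is $g\in G_B$ with $gA\ind_BY$.
\item (Stationarity) If $g\in G_B$, $gA=A'$, $A\ind_BC$ and $A'\ind_BC$, then some element of $G_{B\vee C}$ agrees with $g$ on $A$.
\item (Local character) There is $E\in\X$ with $E\subseteq\cl(Y)$ and $A\ind_EY$.
\end{enumerate}
\end{definition}

For countable $M$, condition (6) holds with $E=\cl(Y)$, and a relation as in \cite[Definition 2.2]{EGT} satisfies the other conditions. (The last clause of (1) follows from \cite[Lemma 2.3]{EGT}.) We allow uncountable $M$ in order to include $\CC$.

An \emph{independent family} consists of sets $C\subsetneq A_1,\dots,A_m$ in $\X$, with $m\geq2$, such that $A_k\ind_CB_k$ for all $k$, where $B_k=\bigvee_{l\neq k}A_l$. For $T\subseteq\{1,\dots,m\}$ put $A_T=C\vee\bigvee_{l\in T}A_l$. Then $A_T$ and $A_{T'}$ are independent over their intersection, which is $A_{T\cap T'}$; this is a special case of Lemma \ref{onecell} below.

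\begin{definition}\label{complete}
The relation $\ind$ is \emph{completely stationary} if it has the following further property. Let $(C,A_1,\dots,A_m)$ and $(C',A'_1,\dots,A'_m)$ be independent families. For each $k$, let $f_k:B_k\to B'_k$ be the restriction of an element of $G$, with $f_k(C)=C'$ and $f_k(A_l)=A_l'$ for $l\neq k$. Suppose any two of the $f_k$ agree where both are defined. Then $f_1\cup\dots\cup f_m$ extends to an element of $G$.
\end{definition}

For $m=2$ this is just Stationarity. We can now state the theorem which will be proved in Section 4.

\begin{theorem}\label{main}
There are constants $\lambda_n$, depending only on $n$, such that if $\ind$ is completely stationary, then $G$ has filling constant $\lambda_n$ in each degree $n\geq1$.
\end{theorem}

\begin{lemma}\label{rigid}
Suppose $\ind$ is as in Definition \ref{sir}, and $G_{A\cup B}=G_{A\vee B}$ whenever $A,B\in\X$ contain $C$ and $A\ind_CB$. Then $\ind$ is completely stationary.
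\end{lemma}

\begin{proof}
Take the data of Definition \ref{complete}. The $f_k$ determine a single map $f$ on $A_1\cup\dots\cup A_m$. Applying Stationarity to $A_2,\dots,A_m$ in turn, over $C$, we find $g\in G$ which extends $f$. Then $g^{-1}f_k$ is the identity on $A_l$ for all $l\neq k$. By repeated use of the hypothesis it is the identity on $B_k$.
\end{proof}

\begin{corollary}\label{TZcor}
If a countable structure $M$ has a stationary independence relation on its finite subsets, in the sense of \cite[Definition 2.1]{TZ}, then $\Aut(M)$ is uniformly acyclic. This applies to Fra\"{\i}ss\'e limits of relational free amalgamation classes and to the random partial order.
\end{corollary}

\begin{proof}
For finite $A$, let $\cl(A)$ be the set of points fixed by $\Aut(M/A)$. If $A\ind_BC$ and $e\in\cl(A\cup B)$, then $A\cup\{e\}\ind_BC$: move $A\cup\{e\}$ by Existence, and move $A$ back by Stationarity. With Symmetry, Monotonicity and Transitivity, this shows that the relation depends only on the closures of its arguments. So it is compatible with $\cl$, and Lemma \ref{rigid} and Theorem \ref{main} apply. For the examples, see \cite{TZ,Mu}.
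\end{proof}

\begin{example}\label{PGL}
Let $V$ be a vector space of countably infinite dimension over $\mathbb{F}_3$. With linear span and linear independence it satisfies Lemma \ref{rigid}, so $\GL(V)$ is acyclic. Now let $M$ be the projective space of $V$, so that $\Aut(M)=\GL(V)/\{\pm1\}$. Span and independence on $M$ still satisfy \cite[Definition 2.2]{EGT}. Stationarity holds because a linear map which fixes a projective subspace pointwise acts on it as a scalar. However, the five-term exact sequence gives $H_2(\Aut(M);\Z)\cong\Z/2$. So Theorem \ref{main} fails without complete stationarity.
\end{example}

\section{Extensions of symmetric groups}

We begin with a quantitative form of the usual spectral sequence argument. We do not assume that the complex acted on is acyclic; condition (c) takes the place of this.

\begin{lemma}\label{homol}
Let $n\geq1$, let $G$ be a group acting transitively on a set $V$, and let $x\in V$. Let $X_p\subseteq V^{p+1}$ $(p\geq0)$ be $G$-invariant sets, closed under deleting an entry, with $X_0=V$. Write $\Ch(X)$ for the subcomplex of $\Ch(V)$ which they span. Let $\Lambda\leq G$, and suppose that:
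\begin{enumerate}
\item[(a)] every cycle of positive degree in $\Ch(X)_G$ bounds a chain of no larger norm;
\item[(b)] the stabilisers of elements of $X_p$, for $p\geq1$, have filling constant $\lambda$ in degrees $1,\dots,n-1$;
\item[(c)] for each finite $S\subseteq\Lambda$ there are $x_0,\dots,x_n\in V$ such that
\[(s_0x_{i_0},\dots,s_px_{i_p})\in X_p\]
whenever $s_0,\dots,s_p\in S$ and $0\leq i_0<\dots<i_p\leq n$.
\end{enumerate}
Then every $n$-cycle $z$ of $\Lambda$ can be written in $\Ch(G)_G$ as $y+\partial c$, where $y$ is a cycle of $G_x$ and $\|y\|,\|c\|\leq\lambda'\|z\|$. Here $\lambda'$ depends only on $n$ and $\lambda$.
\end{lemma}

\begin{proof}
Consider the double complex $D_{q,p}=(\Ch_q(G)\otimes\Ch_p(X))_G$. Write $\partial'$ for the boundary in the first factor. The augmentation of $\Ch(X)$ gives a chain map $\epsilon$, of norm at most $1$, from the total complex to $\Ch(G)_G$.

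\smallskip
\textit{Step 1: Lifting $z$.} Choose representatives in $\Lambda^{n+1}$ for the terms of $z$, let $S$ be the set of their entries, and take $x_0,\dots,x_n$ as in (c). In degrees at most $n$, define an equivariant chain map $\phi:\Ch(G)\to\Ch(V)$ by $\phi(g_0)=(g_0x_0)$ and
\[\phi(g_0,\dots,g_q)=(-1)^q\,\phi\big(\partial(g_0,\dots,g_q)\big)*(g_0x_q),\]
where $*$ appends an entry. This is a signed sum of $(q+1)!$ tuples of the form $(g_{j_0}x_0,\dots,g_{j_q}x_q)$. The Alexander--Whitney formula
\[(g_0,\dots,g_n)\mapsto\sum_q(g_0,\dots,g_q)\otimes\phi(g_q,\dots,g_n)\]
therefore takes $z$ to a total cycle $w$ of $D$, with $\epsilon w=z$ and $\|w\|\leq(n+1)(n+1)!\,\|z\|$.

\smallskip
\textit{Step 2: The columns.} The complex $D_{\bullet,p}$ is a direct sum of complexes $\Ch(G)_L$, one for each orbit on $X_p$, where $L$ is a stabiliser. Choose an $L$-equivariant retraction $G\to L$. The induced chain map $\Ch(G)_L\to\Ch(L)_L\subseteq\Ch(G)_L$ has norm at most $1$. It is homotopic to the identity by the prism operator, which has norm at most $q+1$ in degree $q$. So if $p\geq1$ and $1\leq q<n$, every $\partial'$-cycle $u\in D_{q,p}$ is the $\partial'$-boundary of a chain of norm at most $(\lambda+q+1)\|u\|$. Also, a $0$-chain of $\Ch(G)_L$ with coefficient sum zero bounds a chain of no larger norm.

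\smallskip
\textit{Step 3: Moving $w$ into one column.} The image of the component $w_{0,n}$ in $\Ch_n(X)_G$ is a cycle. By (a), we can subtract from $w$ the total boundary of an element of $D_{0,n+1}$ to make this image zero. By Step 2, we can then subtract the total boundary of an element of $D_{1,n}$ to make $w_{0,n}=0$. Now $w_{1,n-1}$ is a $\partial'$-cycle. Continuing in this way, we remove $w_{q,n-q}$ for all $q<n$. What remains is a cycle in $D_{n,0}=\Ch_n(G)_{G_x}$, and the prism operator replaces it by a cycle $y$ of $G_x$. Each of these operations changes norms by a factor bounded in terms of $n$ and $\lambda$. Applying $\epsilon$ gives the result.
\end{proof}

Note that (a) holds if $G$ has exactly one orbit on each $X_p$. Indeed, in that case $\Ch_p(X)_G=\Z$, and the boundary maps are alternately zero and the identity.

The \emph{graph} of a tuple $(h_0,\dots,h_p)$ of permutations of a set $\Delta$ is the bipartite multigraph on two copies of $\Delta$ with an edge from $x$ to $h_jx$ for each $x$ and $j$. Let $F_p$ act on $\Delta$ by the permutations $h_0^{-1}h_j$. This action is free exactly when the graph is a forest, and its orbits correspond to the components.

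\begin{lemma}\label{forest}
Let $\Delta$ be infinite, $S\subseteq\Sym(\Delta)$ finite and $n\geq0$. There are $h_0,\dots,h_n\in\Sym(\Delta)$ such that the graph of $(s_0h_{i_0},\dots,s_ph_{i_p})$ is a forest with $|\Delta|$ components, whenever $s_0,\dots,s_p\in S$ and $i_0<\dots<i_p$.
\end{lemma}

\begin{proof}
We may assume $1\in S$. By partitioning $\Delta$ into countably infinite $\langle S\rangle$-invariant sets, we may also assume that it is countable. We build the $h_i$ from finite partial bijections. Call a point $x$ of the first copy of $\Delta$ \emph{unused} if it is in none of the current domains. Call a point $y$ of the second copy \emph{unused} if $Sy$ is disjoint from all $S$-translates of the current ranges.

At each step we add one pair $(x,y)$ to one $h_i$, with at least one of $x,y$ unused. In each of the graphs, this adds at most one edge, and an end of that edge was previously isolated. So we never create a cycle, and never join two components which already have edges. Such steps allow us to put any given point into the domain or the range of $h_i$. For each $i$ we also take infinitely many steps with both points unused. Each of these starts a new component in every graph involving $h_i$.
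\end{proof}

\begin{proposition}\label{wreath}
Let $H$ be a group acting on a disjoint union $\Omega$ of infinite sets $\Omega_t$, preserving each of them. Suppose that:
\begin{enumerate}
\item the map $H\to\prod_t\Sym(\Omega_t)$ is surjective;
\item if $\Gamma$ is torsion-free and two homomorphisms $\Gamma\to H$ induce the same free action on $\Omega$, then they are conjugate by an element acting trivially on $\Omega$.
\end{enumerate}
Then $H$ is uniformly acyclic, with filling constants depending only on the degree.
\end{proposition}

\begin{proof}
Let $\Gamma$ be torsion-free. Call $\alpha:\Gamma\to H$ \emph{regular} if $\Gamma$ acts freely on each $\Omega_t$, with $|\Omega_t|$ orbits. By (1) and (2), any two regular homomorphisms from $\Gamma$ are conjugate in $H$. We show, by induction on $n$, that the centralisers of the images of all regular homomorphisms have a filling constant in degree $n$ which depends only on $n$. The case $\Gamma=1$ is the proposition.

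Let $Z$ be the centraliser of $\alpha(\Gamma)$, where $\alpha$ is regular. The map $Z\to\prod_t\Sym(\Omega_t/\Gamma)$ is surjective. To see this, lift given permutations of the orbits to a $\Gamma$-equivariant permutation of $\Omega$, and lift this to $h\in H$. Then $\alpha$ and $h^{-1}\alpha h$ induce the same action on $\Omega$. By (2), we can multiply $h$ by an element acting trivially on $\Omega$ so that it lies in $Z$.

Let $Z\times Z$ act on $V=Z$ by $(a,b)v=avb^{-1}$. Let $X_p$ consist of the tuples $(v_0,\dots,v_p)$ whose graph on each $\Omega_t/\Gamma$ is a forest with $|\Omega_t|$ components. These sets are invariant and closed under deleting an entry. By Lemma \ref{forest} and the previous paragraph, they are non-empty and condition (c) of Lemma \ref{homol} holds for $\Lambda=Z\times1$.

A tuple lies in $X_p$ exactly when $\alpha$ and the elements $v_0^{-1}v_j$ define a regular homomorphism $\Gamma\times F_p\to H$. Any two of these homomorphisms are conjugate, and a conjugating element must centralise $\alpha(\Gamma)$. So $Z\times Z$ is transitive on $X_p$, which gives (a). The stabiliser of $(1,v_1,\dots,v_p)\in X_p$ is the diagonal copy of the centraliser of the image of $\Gamma\times F_p$. So the induction hypothesis gives (b).

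Now let $z$ be an $n$-cycle of $Z$, and regard it as a cycle of $Z\times1$. The stabiliser of $1\in V$ is the diagonal. By Lemma \ref{homol}, we have $z=y+\partial c$, where $y$ is a cycle of the diagonal and $\|c\|\leq\lambda'\|z\|$. Apply the two projections $\pi_1,\pi_2$ to $Z$. As $\pi_1y=\pi_2y$, we get
\[z-\pi_2z=\partial(\pi_1c-\pi_2c).\]
Finally, $\pi_2z$ is a cycle of the trivial group, so it bounds a chain of norm at most $\|z\|$. Thus $2\lambda'+1$ is a filling constant for $Z$ in degree $n$.
\end{proof}

\section{Networks}

Throughout this section, $M$, $G$ and $\ind$ are as in Definition \ref{sir}.

\subsection{Extending networks}

\begin{definition}
A \emph{network} is a set $\cL\subseteq\X$ such that:
\begin{enumerate}
\item $\cl(\emptyset)\in\cL$, and $\cL$ is a distributive lattice under $\cap$ and $\vee$;
\item $\cL|A=\{B\in\cL:B\subseteq A\}$ is finite for each $A\in\cL$;
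\item $A\ind_{A\cap B}B$ for all $A,B\in\cL$.
\end{enumerate}
The \emph{span} of $\cL$ is the union of its members. A network $\cL'\supseteq\cL$ \emph{extends} $\cL$ if $\cL'|A=\cL|A$ for all $A\in\cL$.
\end{definition}

The join-irreducible members of $\cL$, other than $\cl(\emptyset)$, are its \emph{cells}. The \emph{base} of a cell is the largest member properly contained in it, and an \emph{atom} is a cell with base $\cl(\emptyset)$. We use two standard facts about distributive lattices satisfying (2). A cell which is contained in a join is contained in one of its terms. The members of $\cL$ correspond bijectively, by taking joins, to the finite downward closed sets of cells.

\begin{lemma}\label{onecell}
Let $\cL$ be a network, $B\in\cL$ and $B\subsetneq A\in\X$. Suppose $A\ind_BL$ for all $L\in\cL$. Then $\cL\cup\{A\vee L:L\in\cL\}$ is a network extending $\cL$. Its only new cell is $A$, and this has base $B$.
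\end{lemma}

\begin{proof}
The new members are the sets $A\vee L$ with $B\subseteq L\in\cL$. Take such an $L$, and any $L'\in\cL$. From $A\ind_BL\vee L'$ we get $A\ind_LL'$. As $L\ind_{L\cap L'}L'$, Symmetry and Transitivity give
\[A\vee L\ind_{L\cap L'}L'.\]
If also $B\subseteq L'$, then Monotonicity gives
\[A\vee L\ind_{A\vee(L\cap L')}A\vee L'.\]
By Compatibility, the base in each display is the intersection of the two sides. In particular $A\vee L$ determines $L$, and is not in $\cL$. So the new family is a lattice isomorphic to
\[\{(0,L):L\in\cL\}\cup\{(1,L):B\subseteq L\in\cL\},\]
a sublattice of $\{0,1\}\times\cL$. All the assertions follow.
\end{proof}

\begin{lemma}\label{manycells}
Let $\cL$ be a network and $\cK$ a finite network with span $A$. Suppose $B\in\cK\cap\cL$, $\cK|B=\cL|B$ and $A\ind_BL$ for all $L\in\cL$. Then $\cL$ can be extended, by adding finitely many cells, to a network $\cL'$ with $A\in\cL'$ and $\cL'|A=\cK$.
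\end{lemma}

\begin{proof}
Add the cells of $\cK$ which are not contained in $B$ one at a time, smaller cells first. Suppose $P$ is the next one, $P^-$ is its base, and $A'$ is the join of $B$ and the cells already added. Then $P\cap A'=P^-$, so $P\ind_{P^-}A'$. For $L\in\cL$, Monotonicity gives $P\ind_{A'}L$, and hence $P\ind_{P^-}A'\vee L$. So Lemma \ref{onecell} applies. By Compatibility, a cell of $\cL$ contained in $A$ is contained in $B$. Thus the cells of $\cL'$ contained in $A$ are exactly those of $\cK$.
\end{proof}

\subsection{Generic systems}

A \emph{$p$-system} is a tuple $\bL=(\cL_0,\dots,\cL_p)$ of networks. Its \emph{core} is $\cL_0\cap\dots\cap\cL_p$, which is again a network. For $B$ in the core, put $\bL|B=(\cL_0|B,\dots,\cL_p|B)$.

A \emph{simple extension} of $\bL|B$ is a $p$-system $\bK$ of finite networks with a common span $A$, such that $A$ is a cell of the core of $\bK$, the base of this cell is $B$, and $\bK|B=\bL|B$. Two simple extensions have the same \emph{type} if an element of $G_B$ takes one to the other. If $A$ is a cell of the core of $\bL$ with base $B$, then $\bL|A$ is a simple extension of $\bL|B$. We refer to its type as the type of $A$.

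\begin{definition}
A $p$-system $\bL$ is \emph{generic} if:
\begin{enumerate}
\item[(G1)] its core has span $M$;
\item[(G2)] for each $B$ in the core and each type of simple extension of $\bL|B$, the core has $\kappa$ cells with base $B$ of that type.
\end{enumerate}
\end{definition}

As $|\X|\leq\kappa$, there cannot be more than $\kappa$ such cells.

\begin{proposition}\label{exist}
Let $S\subseteq G$ be finite and $n\geq1$. There are networks $\cL_0,\dots,\cL_n$ such that $(s_0\cL_{i_0},\dots,s_p\cL_{i_p})$ is generic whenever $s_0,\dots,s_p\in S$ and $i_0<\dots<i_p$.
\end{proposition}

\begin{proof}
We may assume $1\in S$. Let $\sigma$ range over the finitely many choices of $(s_0,i_0),\dots,(s_p,i_p)$, and write $\bL^\sigma$ for the corresponding system. We start with $\cL_i=\{\cl(\emptyset)\}$ and repeatedly extend, taking unions at limits. At every stage before the end there will be fewer than $\kappa$ cells. For a fixed $\sigma$ the indices $i_j$ are distinct, so the networks $s_j\cL_{i_j}$ can be extended independently of each other.

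The construction is divided into rounds of $\omega$ steps, each step adding finitely many cells. At the start of each round the following will hold.
\begin{enumerate}
\item[$(*)$] There is an $\langle S\rangle$-invariant closed set $C$ which is the span of every $\cL_i$ and of the core of every $\bL^\sigma$.
\end{enumerate}
During the round, let $E_i$ be the join of the cells so far added to $\cL_i$ in this round. So $\cL_i$ has span $\cl(C\cup E_i)$. We use steps of two kinds.

\smallskip
\textit{(I) Given $\sigma$ and a finite set $Y$, put a set containing $Y$ into the core of $\bL^\sigma$.} Let $A_0=\cl(Y\cup\bigcup_js_jE_{i_j})$. By Local character, Monotonicity and $(*)$, there is $B\subseteq C$ in the core of $\bL^\sigma$ with $A_0\ind_BC$. Put $A=A_0\vee B$ and $T_j=B\vee s_jE_{i_j}$. Then $T_j\in s_j\cL_{i_j}$, and $A$ is independent over $T_j$ from the span $\cl(C\cup T_j)$ of this network. Unless $A=T_j$, use Lemma \ref{onecell} to add $A$ to it, with base $T_j$. Having done this for all $j$, we have $A$ in the core, and all the networks in $\bL^\sigma$ have span $\cl(C\cup A)$.

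\smallskip
\textit{(II) Given $\sigma$, a set $B$ in the core of $\bL^\sigma$ and a simple extension $\bK$ of $\bL^\sigma|B$, add a cell of this type.} Let $A$ be the span of $\bK$. By Existence, there is $g\in G_B$ such that $gA$ is independent over $B$ from the union of the spans of the $s_j\cL_{i_j}$. Apply Lemma \ref{manycells} to each of these networks and the corresponding entry of $g\bK$. Then $gA$ is a new cell of the core, with base $B$, and $\bL^\sigma|gA=g\bK$. Later extensions do not change this.

\smallskip
List all pairs $(\sigma,Y)$ and all possible triples $(\sigma,B,\bK)$ in a sequence of length $\kappa$, with each occurring $\kappa$ times. We carry out the corresponding steps in order, skipping a triple if it does not apply at that stage. Once a triple applies, it continues to do so. Hence the final systems satisfy (G1) and (G2).

If $\kappa=\omega$, all this is done in a single round, with $C=\cl(\emptyset)$. If $\kappa>\omega$, each item of the list begins a new round. We complete that round with steps (I), with $Y=\emptyset$, using each $\sigma$ infinitely often. At the end of the round, the span of the core of $\bL^\sigma$ equals the span of each of its entries. Considering those $\sigma$ with $p=1$, we see that all the $s\cL_i$, for $s\in S$, have the same span. So $(*)$ is restored. It is also preserved by unions.
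\end{proof}

The next result is the only place where complete stationarity is used.

\begin{proposition}\label{unique}
Suppose $\ind$ is completely stationary. Let $\bL,\bL'$ be generic $p$-systems, with cores $\cL,\cL'$. Let $\Gamma$ be torsion-free, and let $\alpha,\alpha':\Gamma\to G$ be homomorphisms whose images preserve $\bL,\bL'$ respectively. Suppose that $\Gamma$ acts freely on the atoms of $\cL$, and that $\theta$ is an equivariant, type-preserving bijection from these to the atoms of $\cL'$. Then there is $g\in G$ which induces $\theta$, with $g\bL=\bL'$ and $g\alpha(\gamma)=\alpha'(\gamma)g$ for all $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
The \emph{rank} of a member of a core is the number of cells of the core which it contains. If $B\in\cL$ has positive rank, then its setwise stabiliser in $\Gamma$ acts freely on the finite, non-empty set of atoms contained in $B$. As $\Gamma$ is torsion-free, this stabiliser is trivial.

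By induction on rank, we define a rank-preserving bijection $B\mapsto B'$ from $\cL$ to $\cL'$, together with maps $f_B:B\to B'$, so that:
\begin{enumerate}
\item[(i)] $f_B$ is the restriction of an element of $G$, and takes $\bL|B$ to $\bL'|B'$;
\item[(ii)] $f_B$ extends $f_C$ whenever $C\in\cL|B$;
\item[(iii)] $f_{\alpha(\gamma)B}=\alpha'(\gamma)f_B\alpha(\gamma)^{-1}$ for all $\gamma\in\Gamma$.
\end{enumerate}
In rank $0$ we take the identity. In rank $1$ we put $A'=\theta(A)$, choose $f_A$ as in (i) for one atom in each orbit, and use (iii) for the others. Now let $r\geq2$ and suppose that the members of smaller rank have been dealt with.

\smallskip
\textit{Cells of rank $r$.} Choose one $B$ from each orbit of members of rank $r-1$. The map $f_B$ induces a bijection between the types of simple extensions of $\bL|B$ and those of $\bL'|B'$. By (G2), each type is realised by exactly $\kappa$ cells on each side. So there is a bijection $A\mapsto A'$ from the cells with base $B$ to those with base $B'$, and there are maps $f_A\supseteq f_B$ satisfying (i). Transport these by (iii), which is consistent as $B$ has trivial stabiliser. Condition (ii) holds because every proper member of $\cL|A$ is contained in $B$.

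We now have a bijection between the cells of rank at most $r$ in $\cL$ and in $\cL'$. By (i) and (ii) it is an order isomorphism. It therefore determines an equivariant bijection $B\mapsto B'$ between all the members of rank $r$.

\smallskip
\textit{Other members of rank $r$.} Choose one $B$ from each orbit of these. Let $P_1,\dots,P_m$ be the maximal cells of $\cL|B$, so $m\geq2$. Let $C$ be the join of the remaining cells of $\cL|B$, and put $A_k=C\vee P_k$. Then $(C,A_1,\dots,A_m)$ is an independent family, and so is the corresponding family in $\cL'$. The sets $B_k$ have rank $r-1$, and the maps $f_{B_k}$ agree on overlaps, by (ii). By complete stationarity their union extends to an element of $G$. Let $f_B$ be its restriction to $B$.

Every proper member of $\cL|B$ lies in some $B_k$, so (ii) holds. For (i), note that $B$ is the join of the $B_k$ in each network $\cL_j$ of $\bL$. So every cell of $\cL_j|B$ lies in some $B_k$. The same is true in $\bL'$. Hence $f_B$ takes the cells of $\cL_j|B$ onto those of $\cL'_j|B'$, as required. Again, we transport by (iii).

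\smallskip
By (G1), the union $g$ of the $f_B$ is a permutation of $M$. It agrees with an element of $G$ on each finite set, so $g\in G$. It has the stated properties by (i) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_p$ be the set of generic $p$-systems, and put $V=X_0$. By Proposition \ref{exist} with $S=\{1\}$, there is an element of $X_p$ all of whose non-empty subtuples are generic. By (G2), there is a type-preserving bijection between the atoms of the cores of any two generic $p$-systems. So Proposition \ref{unique}, with $\Gamma=1$, shows that $G$ is transitive on $X_p$. It follows that $X_p\subseteq V^{p+1}$, and that these sets are closed under deleting an entry.

Let $H$ be the stabiliser of a generic $p$-system, and let $\Omega_t$ be the set of atoms of type $t$ in its core. Proposition \ref{unique} gives both hypotheses of Proposition \ref{wreath}: for (1) take $\Gamma=1$, and for (2) take $\theta$ to be the identity. So $H$ is uniformly acyclic, with constants depending only on the degree.

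We have verified (a) and (b) of Lemma \ref{homol}, and (c), for $\Lambda=G$, is Proposition \ref{exist}. Thus an $n$-cycle $z$ of $G$ is $y+\partial c$, where $y$ is a cycle of the stabiliser of an element of $V$ and $\|y\|,\|c\|\leq\lambda'\|z\|$. Filling $y$ in that stabiliser gives the result.
\end{proof}

\section{Applications}

\subsection{Algebraically closed fields}

\begin{theorem}\label{fields}
Let $F\subseteq K$ be algebraically closed fields, where the transcendence degree of $K$ over $F$ is $|K|$. Then $\Aut(K/F)$ is uniformly acyclic.
\end{theorem}

\begin{proof}
Let $\cl(Y)$ be the algebraic closure of $F(Y)$, and let $\ind$ be algebraic independence. (Formally, we name the elements of $F$ by constants.) The conditions of Definition \ref{sir} are standard. Stationarity holds because independent extensions of an algebraically closed field are linearly disjoint.

For complete stationarity we use the familiar finite satisfiability argument for independent systems of models \cite[Chapter XII]{Sh}. Take the data of Definition \ref{complete}. We show by induction on $t$ that $f_1\cup\dots\cup f_t$ extends to an element of $G$. For $t=2$ this is Stationarity over $B_1\cap B_2$.

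Suppose $t\geq3$. Composing with an element of $G$, we may assume that $f_1,\dots,f_{t-1}$ are identity maps. Then $f_t$ fixes $B_k\cap B_t$ pointwise for $k<t$. These sets contain all the $A_l$ with $l\neq t$, so $f_t(B_t)=B_t$. It is enough to show that $f_1\cup\dots\cup f_t$ preserves formulas in the language of fields. For then it extends to an isomorphism between subfields of finite transcendence degree over $F$, and hence to $K$.

If it does not, there are tuples $b$ in $B_t$ and $b_k$ in $B_k$, for $k<t$, and a formula $\varphi$ with
\[\varphi(b,b_1,\dots,b_{t-1})\wedge\neg\varphi(f_tb,b_1,\dots,b_{t-1}).\]
Choose a tuple $a$ in $A_t$ such that each entry of each $b_k$ is a root of a non-zero polynomial $Q(a,y)$ in $y$, where $Q$ has coefficients in $B_k\cap B_t$. Consider the assertion that these polynomials are non-zero and have roots satisfying the displayed formula in place of the $b_k$. This is a first-order property of $a$, with parameters in $B_t$. As $a$ is independent from $B_t$ over the algebraically closed field $C$, some tuple $a'$ in $C$ has the same property. The corresponding roots lie in the fields $B_k\cap B_t$, so they are fixed by $f_t$. This contradicts the fact that $f_t$ is the restriction of an automorphism. Theorem \ref{main} now applies.
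\end{proof}

\begin{corollary}
The restriction map $\Aut(\CC)\to\operatorname{Gal}(\Qbar/\mathbb{Q})$ induces an isomorphism on integral homology.
\end{corollary}

\begin{proof}
It is surjective and its kernel is acyclic, so this follows from the Hochschild--Serre spectral sequence.
\end{proof}

\subsection{Hrushovski constructions}

Here we use the notation of \cite[Sections 4 and 5]{EGT}. Thus $M_0$ is the uncollapsed generic hypergraph for a predimension $\delta$, with self-sufficiency relation $\leq$, dimension $d$ and closure $\cl^d$. The structure $M_f$ is the $\omega$-categorical version, where $f$ satisfies \cite[Assumption 5.5]{EGT}.

Recall that an extension $Z\subset Z\cup D$, with $D$ finite and disjoint from $Z$, is \emph{simply algebraic} if $\delta(D/Z)=0$ and $\delta(D_0/Z)>0$ for all non-empty $D_0\subsetneq D$. It is \emph{minimally} simply algebraic if, in addition, every point of $Z$ lies in a hyperedge meeting $D$. Its \emph{multiplicity} over a set $U$, where $Z\subseteq U\leq M_0$, is the number of simply algebraic extensions of $U$ in $M_0$ of this type. Over finite sets all multiplicities are infinite. We need the following result \cite[Lemma 4.5]{EGT}: an isomorphism between self-sufficient subsets of $M_0$ of finite dimension which preserves all multiplicities extends to an automorphism of $M_0$.

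\begin{theorem}
The groups $\Aut(M_0/\cl^d(\emptyset))$ and $\Aut(M_f)$ are uniformly acyclic.
\end{theorem}

\begin{proof}
By \cite[Lemma 5.7]{EGT}, the relation $\perp$ on $M_f$ is a stationary independence relation compatible with $\cl^d$, and $\cl^d(\emptyset)=\emptyset$. By its definition, the union of two closed sets which are independent over their intersection is closed. So Lemma \ref{rigid} and Theorem \ref{main} apply.

By \cite[Corollary 4.8]{EGT}, $d$-independence on $M_0$ is a stationary independence relation compatible with $\cl^d$. We must prove complete stationarity. Take the data of Definition \ref{complete}, and put $U=\bigcup_kB_k$. Call a finite set $Y\leq M_0$ \emph{large} if it contains generating sets for $C$ and for each $A_l$. For such $Y$ we have $Y\cap A_T\leq M_0$, and so
\[\delta(Y\cap A_T)=d(A_T)=d(C)+\sum_{l\in T}d(A_l/C).\]

\smallskip
\textit{Claim 1: $U\leq M_0$, and each hyperedge in $U$ lies in some $B_k$.}

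Let $Y$ be large. Inclusion--exclusion for the sets $Y\cap B_k$ gives $\delta(Y\cap U)=d(U)-e$, where $e\geq0$ is the total weight of the hyperedges in $Y\cap U$ which lie in no $B_k$. But $\delta(Y\cap U)\geq d(Y\cap U)=d(U)$. So $e=0$ and $Y\cap U\leq M_0$. As every finite set is contained in a large one, the claim follows.

\smallskip
\textit{Claim 2: A minimally simply algebraic extension of $Z\subseteq U$ has multiplicity zero over $U$ if $Z$ lies in some $B_k$, and infinite multiplicity otherwise.}

The first part holds because $B_k$ is $d$-closed. So suppose $Z$ lies in no $B_k$, and take a large $Y\supseteq Z$. There are infinitely many simply algebraic extensions $Y\cup D$ of the given type, and each is large. Suppose $D_k=D\cap B_k$ is non-empty. Both $Y\cap B_k$ and $(Y\cup D)\cap B_k$ have predimension $d(B_k)$, so $\delta(D_k/Y\cap B_k)=0$. Hence $\delta(D_k/Y)\leq0$, which forces $D_k=D$. Now $\delta(D/Y\cap B_k)=\delta(D/Y)$, so no hyperedge of $Y\cup D$ meets both $D$ and $Y\setminus B_k$. By minimality $Z\subseteq B_k$, a contradiction. Thus each $D$ is disjoint from $U$. As $U\leq M_0$, each gives a simply algebraic extension of $U$ of the required type.

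\smallskip
The claims also hold for $U'=\bigcup_kB'_k$. By Claim 1, $\bigcup_kf_k$ is an isomorphism $U\to U'$, and by Claim 2 it preserves multiplicities. So it extends to an automorphism, which fixes $\cl^d(\emptyset)$ pointwise because the $f_k$ do.
\end{proof}

\subsection{The Urysohn space}

\begin{theorem}
The isometry groups of the Urysohn space $\mathbb{U}$ and of the Urysohn sphere are uniformly acyclic.
\end{theorem}

\begin{proof}
A cycle of $\Iso(\mathbb{U})$ is a cycle of some countable subgroup $\Gamma$. Start with a countable dense subset of $\mathbb{U}$, and repeat the following $\omega$ times. Close the set under $\Gamma$, form the additive subgroup of $\R$ generated by $1$ and its distances, and add points realising all one-point extensions of its finite subsets with distances in that subgroup.

We obtain a countable, dense, $\Gamma$-invariant set $D$ and a countable group $\Delta\leq\R$ such that $D$ is the universal homogeneous metric space with distances in $\Delta$. Isometries of $D$ extend uniquely to $\mathbb{U}$, so $\Gamma\leq\Iso(D)\leq\Iso(\mathbb{U})$. It therefore suffices to find filling constants for $G=\Iso(D)$ which do not depend on $D$.

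For non-empty finite $B\subseteq D$, write $A\ind_BC$ if
\[d(a,c)=\min_{b\in B}\big(d(a,b)+d(b,c)\big)\quad\text{for all }a\in A,\ c\in C.\]
This is the local stationary independence relation of \cite{TZ}. After naming a non-empty finite tuple it satisfies Definition \ref{sir} and Lemma \ref{rigid}. So the stabilisers of non-empty tuples have the filling constants $\lambda_n$ of Theorem \ref{main}.

Apply Lemma \ref{homol} with $V=D$, $X_p=D^{p+1}$ and $\Lambda=G$. We have just checked (b), and (c) is trivial. A cycle of $\Ch(X)_G$ is a finite combination of isometry types of tuples. Choose $R\in\Delta$ larger than all the distances occurring in it. Appending to each tuple a point at distance $R$ from all its entries cones off the cycle, which gives (a). As the stabiliser of a point is uniformly acyclic, the result follows.

For the sphere, construct $D$ in the same way with distances at most $1$, and truncate the displayed minimum at $1$. Then $B$ may be empty, and Theorem \ref{main} applies directly to $\Iso(D)$.
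\end{proof}

\subsection{Concluding remarks}

In Example \ref{PGL}, the condition of Definition \ref{complete} holds for $m=2$ and fails for $m=3$, and the first non-zero homology group is $H_2$. This suggests a graded form of Theorem \ref{main}. Also, Symmetry is used throughout Section 4.1, so our argument does not cover ordered structures. We ask:
\begin{itemize}
\item If the condition of Definition \ref{complete} holds for all $m\leq n+1$, must $H_q(G;\Z)$ vanish for $1\leq q\leq n$?
\item Is the automorphism group of the random ordered graph acyclic?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Be} A. J. Berrick, Universal groups, binate groups and acyclicity, in \emph{Group Theory (Singapore, 1987)}, de Gruyter, 1989.

\bibitem{EGT} D. M. Evans, Z. Ghadernezhad and K. Tent, Simplicity of the automorphism groups of some Hrushovski constructions, \emph{Ann. Pure Appl. Logic} 167 (2016), 22--48.

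\bibitem{FLM} F. Fournier-Facio, C. L\"oh and M. Moraschini, Bounded cohomology and binate groups, arXiv:2111.04305.

\bibitem{FMN} F. Fournier-Facio, N. Monod and S. Nariman, The bounded cohomology of transformation groups of Euclidean spaces and discs, with an appendix by A. Kupers, arXiv:2405.20395.

\bibitem{HM} P. de la Harpe and D. McDuff, Acyclic groups of automorphisms, \emph{Comment. Math. Helv.} 58 (1983), 48--71.

\bibitem{Hr} E. Hrushovski, Groupoids, imaginaries and internal covers, \emph{Turkish J. Math.} 36 (2012), 173--198.

\bibitem{L92} D. Lascar, Les automorphismes d'un ensemble fortement minimal, \emph{J. Symbolic Logic} 57 (1992), 238--251.

\bibitem{L97} D. Lascar, The group of automorphisms of the field of complex numbers leaving fixed the algebraic numbers is simple, in \emph{Model Theory of Groups and Automorphism Groups}, London Math. Soc. Lecture Note Ser. 244, Cambridge University Press, 1997.

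\bibitem{MT} D. Macpherson and K. Tent, Simplicity of some automorphism groups, \emph{J. Algebra} 342 (2011), 40--52.

\bibitem{Ma} J. N. Mather, The vanishing of the homology of certain groups of homeomorphisms, \emph{Topology} 10 (1971), 297--298.

\bibitem{MM} S. Matsumoto and S. Morita, Bounded cohomology of certain groups of homeomorphisms, \emph{Proc. Amer. Math. Soc.} 94 (1985), 539--544.

\bibitem{MN} N. Monod and S. Nariman, Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups, \emph{Invent. Math.} 232 (2023), 1439--1475.

\bibitem{Mu} I. M\"uller, Fra\"{\i}ss\'e structures with universal automorphism groups, \emph{J. Algebra} 463 (2016), 134--151.

\bibitem{Sh} S. Shelah, \emph{Classification Theory}, second edition, North-Holland, 1990.

\bibitem{TZ} K. Tent and M. Ziegler, On the isometry group of the Urysohn space, \emph{J. London Math. Soc.} 87 (2013), 289--303.

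\bibitem{W} J. B. Wagoner, Delooping classifying spaces in algebraic $K$-theory, \emph{Topology} 11 (1972), 349--370.

\end{thebibliography}

\end{document}
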